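\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\mpay}{mp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}

\title{Half-Positional Stochastic Games Are Generically\\ Discounted or Risk-Sensitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A payoff function is half-positional if the maximizer has a deterministic and stationary optimal strategy in every turn-based stochastic game on a finite graph. We classify the bounded Borel payoffs with this property by their expectation on almost every finite Markov chain. That expectation is either a discounted sum or a supremum of threshold conditions on risk-sensitive mean payoffs. If it is continuous in the transition probabilities, the latter description holds on every irreducible chain. Conversely, every function on this list comes from a half-positional payoff. The necessity proof uses one-player games only, so one-player and two-player games give the same list. The list contains shift-invariant payoffs that do not satisfy the submixing condition of Gimbert and Kelmendi. On the other hand, for payoffs defined by a continuous function of the frequencies of patterns, we prove that their condition is necessary as well as sufficient.
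\end{abstract}

\tableofcontents

\section{Introduction}

Two players move a token through a finite graph. The owner of the current state picks an action, and the action determines a distribution from which a colour and the next state are drawn. A payoff function turns the infinite sequence of colours into a number. Player~1, the maximizer, wants its expectation to be large, and Player~2 wants it to be small. The payoff is \emph{half-positional} if, whatever the graph, Player~1 can play optimally by fixing one action in each of his states.

Gimbert and Kelmendi~\cite{GK} asked what the half-positional payoffs have in common, and gave a sufficient condition. We answer their question with an explicit list, which is complete up to a null set of Markov chains.

\paragraph*{Context.}
Deterministic and stationary optimal strategies were first found one payoff at a time, starting with discounted games~\cite{Sh} and mean-payoff games~\cite{LL}. Gimbert~\cite{Gi} proved that they exist in one-player games, or Markov decision processes (MDPs), as soon as the payoff is shift-invariant and submixing. The main theorem of~\cite{GK} extends this to two players. It covers the parity, limsup and mean payoffs, among many others, but it does not say which other payoffs are half-positional.

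\paragraph*{Contributions.}
Take rewards $r$ on the colours and a real number $\theta\ne0$. The \emph{risk-sensitive mean payoff}~\cite{HM} of an irreducible Markov chain $M$, started from its stationary distribution, is
\begin{equation}\label{eq:mp}
\mpay_{\theta,r}(M)=\lim_{n\to\infty}\frac1{n\theta}\log\E\left[e^{\theta(r(c_1)+\dots+r(c_n))}\right].
\end{equation}
For $\theta=0$ it is the ordinary mean payoff. An \emph{envelope} is a function of the form
\begin{equation}\label{eq:env}
R(M)=\sup\big(\{t_0\}\cup\{t_i : i\in I,\ \mpay_{\theta_i,r_i}(M)>0\}\big),
\end{equation}
where $I$ is any index set and the \emph{levels} $t_i$ are bounded. A \emph{discounted payoff} is a sum
\[
r(c_1)+\lambda(c_1)r(c_2)+\lambda(c_1)\lambda(c_2)r(c_3)+\cdots,
\]
where $0\le\lambda\le1$, and $r(c)=0$ whenever $\lambda(c)=1$. ``Almost every chain'' refers to Lebesgue measure on the transition probabilities, for each number of states. Section~\ref{sec:prelim} has the precise definitions.

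The main theorem starts from an arbitrary function on infinite words. The rewards and the exponentials are produced by the proof.

\begin{theorem}\label{thm:main}
Let $f$ be a bounded Borel payoff that is half-positional, or merely positional in MDPs. Then one of the following holds.
\begin{enumerate}
\item There is a discounted payoff that has the same expectation as $f$ in every irreducible chain that uses all the colours.
\item The expectation $F(M)$ of $f$ in an irreducible chain $M$ does not depend on the initial state, and there is an envelope $R$ such that $F(M)=R(M)$ for almost every $M$. If $F$ is continuous, then $F(M)=R(M)$ for every $M$.
\end{enumerate}
If $f$ is shift-invariant, the second case holds.
\end{theorem}

Discounted payoffs are half-positional, because reading $1-\lambda$ as a stopping probability turns them into mean-payoff games with absorbing states. The second contribution is that every envelope occurs too.

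\begin{theorem}\label{thm:converse}
For every envelope $R$ there is a shift-invariant half-positional payoff whose expectation is $R(M)$ in almost every chain $M$.
\end{theorem}

The two theorems together give a necessary and sufficient condition on the expected payoff. They also give a transfer from one player to two: every payoff that is positional in MDPs agrees, on almost every chain, with a half-positional payoff.

The third contribution is a converse to the theorem of~\cite{GK}. A \emph{frequency payoff} is the limit superior of a continuous function of the frequencies of finite patterns in the play.

\begin{theorem}\label{thm:freq}
A frequency payoff is half-positional if and only if it is submixing.
\end{theorem}

Theorem~\ref{thm:main} describes expectations in Markov chains, not the value of $f$ on each word. For discontinuous $F$ its exceptional set cannot be removed, and we do not classify what happens on that set. Section~\ref{sec:classical} discusses this.

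\paragraph*{Related work.}
The closest result is due to Kozachinskiy~\cite{Ko}: a payoff that is positional in MDPs and continuous on infinite words is discounted. That hypothesis excludes every non-constant shift-invariant payoff. Our short Lemma~\ref{lem:disc} is a version of his result, and the rest of the paper treats the undiscounted case. Zielonka~\cite{Zi} characterises positionality in MDPs through optimal strategies in multi-armed bandits, without describing the payoffs. Gimbert and Zielonka~\cite{GZ16} lift positionality from one player to two when it holds for both players. The memory needed in such lifts is studied in~\cite{DM}.

For deterministic games there are characterisations on finite graphs~\cite{GZ05} and on infinite graphs~\cite{Oh}. The model for an explicit classification is the theorem of Colcombet and Niwi\'nski~\cite{CN}, which singles out the parity condition on infinite deterministic graphs. Like them we colour transitions. Colouring states gives a weaker notion of positionality~\cite{BL}, which Theorem~\ref{thm:main} does not address.

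Stationary optimal strategies for a single criterion of type~\eqref{eq:mp} are known in MDPs~\cite{HM} and in entropy games~\cite{As,Ak}. Exponential utility has also been derived from axioms on real-valued returns~\cite{KS,MPST,MGV}, where additive rewards are given in advance. Multiplicative and additive functionals appear together in Fritz's separation theorems for commutative semirings~\cite{Fr}. In our setting commutativity is part of the conclusion. The induction that ends the proof of Theorem~\ref{thm:converse} adapts the split and merge of~\cite{GK}.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:app} gives examples and derives Theorem~\ref{thm:freq}. Section~\ref{sec:tests} collects properties of risk-sensitive mean payoffs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}.

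\section{Preliminaries}\label{sec:prelim}

\paragraph{Games}
Fix a finite set $C$ of at least two colours, and write $\Delta(X)$ for the distributions on a finite set $X$. An \emph{arena} has a finite set of states $S=S_1\sqcup S_2$, a finite non-empty set of actions in each state, and a distribution $p(s,a)\in\Delta(C\times S)$ for each action $a$ of $s$. Player~$i$ chooses the action in the states of $S_i$. A \emph{payoff} is a bounded Borel function $f:C^\omega\to\R$. An \emph{MDP} is an arena in which a single player makes all the choices.

A payoff is \emph{shift-invariant} if $f(cw)=f(w)$ for all $c$ and $w$. It is \emph{submixing} if for all non-empty finite words $u_i,v_i$,
\[
f(u_1v_1u_2v_2\cdots)\le\max\{f(u_1u_2\cdots),f(v_1v_2\cdots)\}.
\]

\paragraph{Strategies and values}
Strategies may use the whole history and may randomise. By Kuhn's theorem they may also use private random memory. Every state has a value $\val(s)$~\cite{Ma}, and a strategy is \emph{optimal} if it guarantees the value from every state. A \emph{positional} strategy is a deterministic and stationary one. A payoff is \emph{half-positional} if Player~1 has a positional optimal strategy in every arena. It is \emph{positional in MDPs} if this holds whenever $S=S_1$.

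\paragraph{Chains}
A \emph{chain} is an irreducible finite Markov chain with coloured transitions, given by probabilities $M(s,c,s')$. It is \emph{positive} if all these numbers are positive. A property holds for \emph{almost every chain} if, for each finite $S$, it holds Lebesgue-almost everywhere in $\Delta(C\times S)^S$.

We sometimes label transitions by words in $C^{\le m}$, the set of non-empty words of length at most $m$. Such a transition abbreviates a path through new states without choices. We then speak of a chain of \emph{width} $m$, which is positive if $M(s,w,s')>0$ for all $s,s'$ and all $w\in C^{\le m}$. The width is $1$ unless we say otherwise. A function $F$ on chains is \emph{continuous} if, for each state set and each width, it depends continuously on the transition probabilities of the irreducible chain.

A \emph{block law} is an element of some $\Delta_m=\Delta(C^{\le m})$. We identify it with a one-state chain, and we identify a word with the law concentrated on it. The product $xy$ is the law of the concatenation of independent words with laws $x$ and $y$. We write $M_s^k$ for the law of the word produced by the first $k$ transitions of $M$ from $s$.

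\paragraph{Tests}
A \emph{test} is a pair $(\theta,r)$ with $\theta\in\R$ and $r:C\to[-\infty,+\infty]$, where $r$ is finite if $\theta=0$ and $\theta r(c)<+\infty$ for all $c$ otherwise. These are the pairs allowed in~\eqref{eq:env}. The \emph{weights} $\chi(c)=e^{\theta r(c)}$ lie in $[0,\infty)$, and we extend them multiplicatively to words. Put
\[
A(s,s')=\sum_w M(s,w,s')\chi(w),
\]
and let $\rho$ denote the spectral radius. For $\theta\neq0$ and width $1$, formula~\eqref{eq:mp} says that $\mpay_{\theta,r}(M)=\theta^{-1}\log\rho(A)$. We say that $(\theta,r)$ is \emph{below} $(\theta',r')$ if $\theta\le\theta'$ and $r\le r'$. In that case $\mpay_{\theta,r}\le\mpay_{\theta',r'}$, by~\eqref{eq:mp} and Jensen's inequality.

\paragraph{Limit measures}
The \emph{limit measures} of an infinite sequence are the weak limit points of the uniform measures on its first $n$ suffixes. They are shift-invariant. A \emph{frequency payoff} has the form
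\[
f(w)=\max\{\Phi(\mu):\mu\text{ is a limit measure of }w\},
\]
where $\Phi$ is a weakly continuous function on the shift-invariant probability measures on $C^\omega$.

\section{Applications and Examples}\label{sec:app}

\subsection{Classical Payoffs}\label{sec:classical}

The mean payoff is the envelope of the tests $(0,r-t)$ with levels $t$. The positive average condition of~\cite{GK} is the envelope of a single test with $\theta=0$, and a disjunction of such conditions is the envelope of several.

The parity and limsup payoffs are constant on positive chains, so their envelopes are constant. Their structure lies on chains with missing transitions. Theorem~\ref{thm:main} can be applied separately to each subset of the colours, but one envelope need not serve them all. Indeed, envelopes are lower semicontinuous, whereas the payoff ``colour $c$ occurs finitely often'' has value $0$ on positive chains and $1$ on chains without $c$. So the exceptional set in the theorem is needed.

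\subsection{Payoffs That Are Not Submixing}

\begin{proposition}\label{prop:new}
Every maximum of finitely many risk-sensitive mean payoffs with finite rewards is, on every chain, the expectation of a shift-invariant half-positional payoff. For two colours with rewards $\pm1$ and a single $\theta\ne0$, no such payoff is submixing.
\end{proposition}
\begin{proof}
The first statement is proved at the end of Section~\ref{sec:converse}. For the second, let $M_q$ be the two-state chain that changes colour with probability $q\in(0,1)$. By ergodicity, a shift-invariant payoff is almost surely equal to its expectation. Split the output of $M_q$ into $k$ subsequences according to the position modulo $k$. Each is an output of $M_{q_k}$, where $q_k\to1/2$. Submixing would therefore give, for all $q$,
\[
\mpay_{\theta,r}(M_q)\le\mpay_{\theta,r}(M_{1/2})=\theta^{-1}\log\cosh\theta .
\]
If $\theta>0$, the left side tends to $1$ as $q\to0$. If $\theta<0$, it tends to $0$ as $q\to1$. Both limits violate the inequality.
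\end{proof}

\subsection{A Class on Which Submixing Is Necessary}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
Frequency payoffs are shift-invariant, and shift-invariant submixing payoffs are half-positional by~\cite[Theorem~1.1]{GK}. That theorem colours states. To apply it, put the colour of each transition on a new intermediate state, and give the old states a new colour that the payoff erases. Words with finitely many old colours receive $\inf f$. This preserves both hypotheses.

Conversely, let $f$ be a half-positional frequency payoff. The output of a chain almost surely has a single limit measure, which is not random and depends continuously on the chain. Hence $F$ is continuous, and by Theorem~\ref{thm:main} it equals an envelope on every chain. On a cycle labelled by a word $u$, the number $\mpay_{\theta,r}$ is the average of $r$ over $u$. Thus $f(u^\omega)$ does not change when the letters of $u$ are permuted.

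Let $\mu$ and $\mu'$ be invariant measures with the same letter frequencies. Periodic measures are dense~\cite{Pa}, so there are words $u_n,u_n'$ of length $n$ whose periodic measures tend to $\mu$ and $\mu'$. After changing $o(n)$ letters, $u_n'$ is a permutation of $u_n$. Hence $\Phi(\mu)=\Phi(\mu')$, and $\Phi$ is a function $g$ of the letter frequencies.

In a one-state MDP with two actions $x,y\in\Delta(C)$, mixing the actions cannot beat both of them. So $g$ is quasi-convex. Every limit point of the letter frequencies of a shuffle is a convex combination of such limit points for its two parts. It follows that $f$ is submixing.
\end{proof}

\section{Properties of Tests}\label{sec:tests}

We use coordinates in which $\theta=0$ is not special. Put $\varphi=(\chi-1)/\theta$ if $\theta\neq0$, and $\varphi=r$ if $\theta=0$. Tests are then the pairs $(\theta,\varphi)\in\R\times\R^C$ with $1+\theta\varphi\ge0$, and we give them this topology. Extend $\varphi$ to words by
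\begin{equation}\label{eq:law}
\varphi(uv)=\varphi(u)+\varphi(v)+\theta\varphi(u)\varphi(v)=\varphi(u)+\chi(u)\varphi(v),
\end{equation}
and to block laws by linearity. The \emph{index} of a chain $M$ of any width, with stationary distribution $\pi$, is
\[
\iota(M)=\frac{\rho(A)-1}\theta\quad\text{if }\theta\ne0,\qquad
\iota(M)=\sum_{s,w,s'}\pi(s)M(s,w,s')\varphi(w)\quad\text{if }\theta=0 .
\]
For width $1$ it has the sign of $\mpay_{\theta,r}(M)$.

Replacing $(\theta,\varphi)$ by $(\theta/a,a\varphi)$ with $a>0$ changes no sign. Write $\|\varphi\|=\max_{c\in C}|\varphi(c)|$. A test is \emph{normalised} if $|\theta|\le1\le\|\varphi\|$ and at least one of these is an equality. The normalised tests form a closed set, and every test with $\varphi\neq0$ can be normalised.

\begin{lemma}\label{lem:tests}
\begin{enumerate}
\item[(a)] The index is jointly continuous in the test and the chain.
\item[(b)] Suppose $M(s,c,s)\ge\kappa>0$ for all states $s$ and colours $c$. A normalised test with $\|\varphi\|>1/\kappa$ has $|\theta|=1$, and $\chi(c)>1+1/\kappa$ for some $c$. Moreover $\iota(M)$ and all the $\varphi(M_s^k)$ are non-zero and have the sign of $\theta$.
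\item[(c)] Let $M$ be positive, of any width, with $\iota(M)<0$. There are $a>0$ and $k_0$ such that all tests near the given one satisfy $\varphi(M_s^k)\le-a$ for all $s$ and all $k\ge k_0$. The symmetric statement holds if $\iota(M)>0$.
\item[(d)] Let $K$ be a set of normalised tests. Almost every chain that has $\iota\le0$ for all tests in $K$ has $\iota<0$ for all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only $\theta=0$ needs an argument. Write $A=P+\theta B$, where $P$ is the transition matrix. The Perron root is smooth near the irreducible matrix $P$, and its derivative at $P$ in the direction $B$ is $\pi B\mathbf 1$. So for all small $\theta$, including $0$, we have $\iota=\int_0^1D\rho(P+u\theta B)[B]\,du$.

(b) Since $\|\varphi\|>1$, we have $|\theta|=1$. Since $\chi\ge0$, a colour with $|\varphi(c)|=\|\varphi\|$ has $\chi(c)=1+\|\varphi\|$. Thus $A(s,s)>1$ for all $s$. Now use $\varphi(M_s^k)=((A^k\mathbf 1)(s)-1)/\theta$.

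(c) If $\theta\ne0$, the matrix $A$ is positive or zero. So every entry of $A^k\mathbf1$ tends to $0$ if $\rho(A)<1$, and to $\infty$ if $\rho(A)>1$. If $\theta=0$, then $\varphi(M_s^k)/k\to\iota(M)$. In all cases there are $a$ and $k_0$ with $\varphi(M_s^k)<-a$ for all $s$ and $k_0\le k<2k_0$. These finitely many inequalities persist for nearby tests. By~\eqref{eq:law} they imply $\varphi(M_s^{k+k_0})\le\varphi(M_s^k)$ for all $k$, which gives the claim. For the symmetric statement use $(-\theta,-\varphi)$.

(d) Let $Q$ be the set of positive chains on $S$ with $\iota\le0$ on $K$. Suppose $M\in Q$ has index $0$ for a test in $K$. Then $\varphi$ is not constant on $C$, since otherwise the index would be that non-zero constant. Hence $A$ is positive and the index is smooth near $M$. If $\varphi(c')>\varphi(c)$, its derivative is positive in the direction that moves probability from $(s,c,s)$ to $(s,c',s)$. So $Q$ has upper density at most $1/2$ at $M$. Lebesgue's density theorem finishes the proof.
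\end{proof}

\section{Half-Positional Payoffs}\label{sec:main}

We prove Theorem~\ref{thm:main}. Throughout, $f$ is positional in MDPs. After setting aside the discounted case, we show that the block laws of value at most $t$ form a convex set whose tangent hyperplanes are tests. A reset construction then carries this from block laws to chains.

\subsection{The Discounted Case}

Let $\mathcal L$ be the set of colour laws of finite Markov chains, irreducible or not, with arbitrary initial distributions. It is convex. With $\mu$ it contains the law $c\mu$ obtained by prefixing the colour $c$. Write $V(\mu)=\int f\,d\mu$.

\begin{lemma}\label{lem:disc}
Either the first case of Theorem~\ref{thm:main} holds, or $V(c\mu)=V(\mu)$ for all $c\in C$ and $\mu\in\mathcal L$.
\end{lemma}
\begin{proof}
We may assume that $V$ is not constant. Suppose $V(\mu)>V(\nu)$. Consider an MDP in which a state $s$ offers a single choice between $\mu$ and $\nu$, and a state $s'$ leads to $s$ with colour $c$. A positional optimal strategy chooses $\mu$. It is also optimal from $s'$, so $V(c\mu)\ge V(c\nu)$.

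The convex set $\{(V(\mu),V(c\mu)):\mu\in\mathcal L\}$ thus contains no segment of negative slope. It therefore lies in a line, and $V(c\mu)=r(c)+\lambda(c)V(\mu)$ with $\lambda(c)\ge0$. Prefix $c$ repeatedly. Since $V$ is bounded and not constant, we get $\lambda(c)\le1$, and $r(c)=0$ if $\lambda(c)=1$.

If $\lambda$ is identically $1$ we are done. Otherwise the product of the discount factors tends to $0$ almost surely in every chain that uses all colours. Iterating the identity along such a chain gives the first case.
\end{proof}

From now on we assume $V(c\mu)=V(\mu)$, which is automatic for shift-invariant $f$. In a Markov chain the expected payoff is then a harmonic function of the initial state. It is constant on each recurrent class, and elsewhere it is an average of these constants. In particular $F(M)$ is well defined.

\subsection{Low Chains}

Fix $t\in\R$, and call a chain of any width \emph{low} if $F(M)\le t$. We use positionality only through the following consequence.
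\begin{quote}
(P) Suppose that in some MDP all recurrent classes of all positional strategies are low. If some initial distribution and strategy produce the same colour law as a chain $M$, then $M$ is low.
\end{quote}
Let $N$ be the set of low block laws, and let $N_m=N\cap\Delta_m$. Interiors and boundaries of $N_m$ are taken in the affine hull of $\Delta_m$.

\begin{lemma}\label{lem:insert}
The set $N$ is convex, and $x\in N$ if and only if $(x+x^2)/2\in N$. If $x,y\in N$ and $0<\eta<x(w)$, then
\[
x+\eta(wy-w)\in N\qquad\text{and}\qquad x+\eta(yw-w)\in N .
\]
\end{lemma}
\begin{proof}
Convexity is (P) for a one-state MDP. The chains $x$ and $(x+x^2)/2$ have the same colour law.

Write $x=(1-\eta)x'+\eta w$. We use two MDPs with states $0$ and $1$. In both, state $1$ has an action $\beta$ that emits a word of law $y$ and stays in $1$, and each state has an action $\alpha$.

In the first MDP, $\alpha$ emits $w$ and goes to $1$ with probability $\eta$. Otherwise it emits a word of law $x'$ and goes to $0$. In the second MDP, $\alpha$ emits a word of law $x'$ in state $0$ and emits $w$ in state $1$. The next state, like the initial one, is $1$ with probability $\eta$, independently of everything else.

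In both MDPs the recurrent classes of positional strategies have value $F(x)$ or $F(y)$. In state $1$, play $\beta$ exactly once before each $\alpha$. This produces the two required laws, and (P) applies.
\end{proof}

\subsection{Tangent Hyperplanes Are Tests}

\begin{proposition}\label{prop:tangent}
Suppose $N_m$ has non-empty interior. Let $x_0\in\Delta_m$ have full support and lie outside that interior. Then some normalised test satisfies $\varphi\le0$ on $N_m$ and $\varphi(x_0)\ge0$.
\end{proposition}
\begin{proof}
Call a boundary point $x$ of $N_m$ \emph{regular} if it has full support and a unique supporting hyperplane. Then there is a linear form $\psi\ne0$ on $\R^{C^{\le m}}$ with this property: the linear forms that are non-positive on $N_m$ and vanish at $x$ are the non-negative multiples of $\psi$. Since $x$ has full support, $\psi$ takes both signs on words. We first show that $\psi$ is the restriction of a test.

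The point $x$ is a limit of low laws, and also of laws that are not low. By Lemma~\ref{lem:insert}, the same holds for $\hat x=(x+x^2)/2$. So there is a linear form $\Psi\ne0$ on $\R^{C^{\le2m}}$ that is non-positive on $N_{2m}$ and vanishes at $\hat x$. Apply the insertions of Lemma~\ref{lem:insert} to low laws tending to $\hat x$. This gives
\begin{equation}\label{eq:mono}
\Psi(wy)\le\Psi(w),\qquad\Psi(yw)\le\Psi(w)\qquad(w\in C^{\le m},\ y\in N_m).
\end{equation}
By continuity these hold for $y=x$. Averaging over $w$ with weights $x(w)$ gives $\Psi(x^2)\le\Psi(x)\le0$. Since $\Psi(\hat x)=0$, both numbers are $0$. As $x$ has full support, every inequality in~\eqref{eq:mono} is then an equality at $y=x$.

It follows that the three linear forms
\[
v\mapsto\Psi(v),\qquad v\mapsto\Psi(wv)-\Psi(w),\qquad v\mapsto\Psi(vw)-\Psi(w)
\]
are non-positive on $N_m$ and vanish at $x$. They are therefore equal to $a\psi$, $\lambda(w)\psi$ and $\lambda'(w)\psi$, with non-negative coefficients. For all $w,v\in C^{\le m}$ we obtain
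\[
\Psi(wv)=a\psi(w)+\lambda(w)\psi(v)=a\psi(v)+\lambda'(v)\psi(w).
\]
Fixing $v$ with $\psi(v)\ne0$ shows that $\lambda(w)=a+\theta\psi(w)$ for a constant $\theta$. If $a=0$, then $\theta=0$, because $\lambda\ge0$ and $\psi$ takes both signs. This would give $\Psi=0$. So we can scale $\Psi$ to make $a=1$. Then $1+\theta\psi\ge0$ on $C^{\le m}$, and $\psi$ satisfies~\eqref{eq:law} for words of total length at most $m$. Thus $\psi$ is the restriction of a test.

Now let $z$ be interior to $N_m$. The segment from $z$ to $x_0$ meets the boundary at a point $x\neq z$ of full support. A convex function is differentiable on a dense set~\cite[Theorem~25.5]{Ro}. Applied to the gauge of $N_m$ centred at $z$, this gives regular points $x_k\to x$. Scale their forms $\psi_k$ to norm $1$ and pass to a limit $\psi$. It vanishes at $x$, so it takes both signs. The inequalities $1+\theta_k\psi_k\ge0$ then bound the $\theta_k$, so $\psi$ is also the restriction of a test. It is non-positive on $N_m$, and $\psi(z)\le0=\psi(x)$ gives $\psi(x_0)\ge0$. It remains to normalise.
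\end{proof}

\subsection{Hidden Resets}

A positive chain of width $1$ is \emph{robustly low} if all nearby chains on the same states are low.

\begin{lemma}\label{lem:density}
Almost every low chain is robustly low.
\end{lemma}
\begin{proof}
The low chains on $S$ form a Borel set. Let $M$ be a positive density point of it. For each state, choose a full-dimensional simplex of perturbations of its row, with $0$ in the interior. Let $\Gamma$ be the finite set of choices of one vertex per state. By density, for small $\eta$ there is a perturbation $v$ of size $o(\eta)$ such that all the chains $M+v+\eta\gamma$ with $\gamma\in\Gamma$ are low. These are the positional strategies of one MDP. By (P), their convex hull consists of low chains, and it is a neighbourhood of $M$.
\end{proof}

We want to cut the output of a robustly low chain into independent words of bounded length. Resetting the chain at fixed dates would be a large perturbation. Instead we add rare random resets, which conceal the dates of the forced ones.

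Let $\bar M^k$ be the average of the laws $M_s^k$ over $s\in S$. Put
\[
x_{\delta,m}=\sum_{k=1}^m\gamma_k\bar M^k,\qquad\gamma_k=\delta(1-\delta)^{k-1}\ \text{ for }k<m,\qquad\gamma_m=(1-\delta)^{m-1}.
\]

\begin{lemma}\label{lem:reset}
Let $M$ be robustly low. For every small enough $\delta>0$, and every $m$ large enough in terms of $\delta$, the law $x_{\delta,m}$ is interior to $N_m$.
\end{lemma}
\begin{proof}
Let $n=|S|$. Choose $\epsilon>0$ so that all chains whose entries are within $\epsilon$ of those of $M$ are positive and low. Consider the MDP whose actions in $s$ are the vertices of the polytope of distributions within $\epsilon$ of $M(s,\cdot,\cdot)$. It satisfies the hypothesis of (P). By mixing actions, it can produce any process $s_0c_1s_1c_2\cdots$ whose transition probabilities, conditioned on its past, are within $\epsilon$ of those of $M$.

Draw a \emph{segment} $s_0c_1\cdots s_{k-1}c_k$ by choosing $k$ with law $\gamma$, choosing $s_0$ uniformly, and running $M$. Its colour word has the law $x=x_{\delta,m}$, which has full support. For $x'$ near $x$, multiply the probability of each segment with colour word $w$ by $x'(w)/x(w)$. Concatenate independent segments with this new law, and forget the cuts between them. The colours have the law of the chain $x'$. It suffices to show that the MDP can produce this process.

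Suppose first that the cuts are known. The \emph{age} of a state is the number of colours before it in its segment. Take $x'=x$ and a current state $s$ of age less than $m-1$. The next pair is $(c,s')$ without a cut with probability $(1-\delta)M(s,c,s')$. It is $(c,s')$ with a cut with probability
\[
\frac\delta n\sum_{s''}M(s,c,s'')\ \ge\ \frac\delta nM(s,c,s').
\]
At age $m-1$ a cut is certain. For general $x'$, these conditional probabilities depend only on the current unfinished segment, and they depend continuously on $x'$. So for $x'$ near $x$, at ages less than $m-1$ the law of the next pair is within $2\delta$ of $M(s,\cdot,\cdot)$.

Now condition only on the states and colours so far. Consider a pattern of cuts that gives the current state age $m-1$. It has no cut in the last $m-1$ steps. Adding a cut at one of these steps multiplies the joint probability of the pattern and the history by at least $\delta/n$ when $x'=x$. Only the last $m-1$ factors change, so the ratio is at least $\delta/(2n)$ for $x'$ near $x$, uniformly in the history. The added cut is the last one, so all the patterns obtained in this way are distinct. Hence age $m-1$ has conditional probability at most $2n/(\delta(m-1))$.

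The law of the next pair is therefore within $2\delta+2n/(\delta(m-1))$ of $M(s,\cdot,\cdot)$. This is less than $\epsilon$ if $\delta<\epsilon/4$ and $m$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $t_0=\inf f$, and let $t$ range over the rationals in $[t_0,\sup f]$. We define a set $K_t$ of normalised tests such that for almost every $M$,
\begin{equation}\label{eq:level}
F(M)>t\iff\iota(M)>0\text{ for some test in }K_t .
\end{equation}
If almost no chain is low, take the single test $\theta=0$, $\varphi\equiv1$. Otherwise, by Lemmas~\ref{lem:density} and~\ref{lem:reset}, $N_m$ has non-empty interior for all large $m$. Fix an interior point $z$ of one of these sets. Let $K_t$ be the set of normalised tests with $\varphi\le0$ on $N$. Each of them has $\varphi(z)<0$.

\medskip\noindent
\emph{Claim A. A robustly low chain $M$ has $\iota(M)\le0$ for every test in $K_t$.}

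Otherwise Lemma~\ref{lem:tests}(c) gives $\varphi(\bar M^k)\ge a>0$ for all $k\ge k_0$. For $m\geq k_0$, the lengths $k<k_0$ have total $\gamma$-probability at most $\delta k_0$. So $\varphi(x_{\delta,m})>0$ for small $\delta$ and all large $m$, contradicting Lemma~\ref{lem:reset}.

\medskip\noindent
\emph{Claim B. A positive chain $M$ of any width $\ell$ that is not low has $\iota(M)\ge0$ for some test in $K_t$.}

The laws $y_{s,n}=\frac1n\sum_{k=1}^nM_s^k$ have full support in $\Delta_{n\ell}$. The one-state MDP with actions $(y_{s,n})_{s\in S}$ can produce the colour law of $M$. The player keeps a private state $s$, plays $y_{s,n}$, and draws the next private state from its conditional law given the emitted word. By (P), some $y_{s,n}$ is not low. Call it $y_n$.

For large $n$, Proposition~\ref{prop:tangent} gives a normalised test $(\theta_n,\varphi_n)$ with $\varphi_n\le0$ on $N_{n\ell}$ and $\varphi_n(y_n)\ge0$. These tests are bounded, by Lemma~\ref{lem:tests}(b): a large test with $\theta=1$ is positive on $z$, and a large test with $\theta=-1$ is negative on $y_n$. So a subsequence converges, and its limit lies in $K_t$. If that limit had $\iota(M)<0$, Lemma~\ref{lem:tests}(c) would give $\varphi_n(y_n)<0$ far along the subsequence. This proves the claim.

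\medskip
The two claims, with Lemmas~\ref{lem:density} and~\ref{lem:tests}(d), give~\eqref{eq:level}. Let $R$ be the envelope in which the tests of $K_t$ have level $t$. There are countably many $t$, so $F=R$ almost everywhere.

Finally, let $F$ be continuous and let $M$ be any chain. If $\iota(M)>0$ for a test in $K_t$, the same holds near $M$. Then $F>t$ almost everywhere near $M$, so $F(M)\ge t$. Hence $R(M)\le F(M)$.

Conversely, suppose $F(M)>t$. We need a test in $K_t$ with $\iota(M)>0$. This is clear if almost no chain is low. Otherwise, let $M_\eta$ behave like $M$ with probability $1-\eta$, and with probability $\eta$ emit a word of law $z$ without changing state. For every test,
\begin{equation}\label{eq:lazy}
\iota(M_\eta)=(1-\eta)\iota(M)+\eta\varphi(z).
\end{equation}
Fix $\eta\in(0,1)$ with $F(M_\eta)>t$. Apply Claim~B to positive chains tending to $M_\eta$. The resulting tests are bounded, again by Lemma~\ref{lem:tests}(b). A limit point lies in $K_t$ and has $\iota(M_\eta)\ge0$. Since $\varphi(z)<0$, equation~\eqref{eq:lazy} gives $\iota(M)>0$.\qed

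\medskip
When both players have positional optimal strategies, one test per level is enough.

\begin{corollary}
Let $f$ be shift-invariant, and let $f$ and $-f$ be positional in MDPs. For every $t$ there is a test such that, for almost every chain, $F(M)>t$ if and only if $\mpay_{\theta,r}(M)>0$.
\end{corollary}
\begin{proof}
Constant rewards work if the low chains or the other chains form a null set, so assume that neither does. Property (P) now also holds with ``not low'' in place of ``low'', and so do its consequences. For large $m$, both $N_m$ and $\Delta_m\setminus N_m$ are convex with non-empty interior. They therefore lie on the two sides of a hyperplane. Proposition~\ref{prop:tangent}, applied at a point of full support on this hyperplane, shows that it is given by a normalised test. These tests are bounded by Lemma~\ref{lem:tests}(b). A limit point is non-positive on all low block laws and non-negative on all others. Apply Lemma~\ref{lem:density} and Claim~A on both sides, and then Lemma~\ref{lem:tests}(d).
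\end{proof}

\section{From One-player Games to Two-player Games}\label{sec:converse}

We prove Theorem~\ref{thm:converse}. Fix an envelope~\eqref{eq:env}. We first turn it into a payoff on words. We then show that Player~2 can play almost optimally with finite memory, and that such strategies can be merged.

\subsection{Covers}

Call a test \emph{exponential} if $\theta\ne0$ and $r>-\infty$. For a rational $t\ge t_0$, a \emph{cover of level $t$} is a finite set $\T$ of exponential tests such that every $(\theta_i,r_i)$ with $t_i>t$ is below a member of $\T$. For large $t$ the empty set is a cover. Given covers of levels $t$ and $t'$, the coordinatewise minima of their members, one taken from each, form a cover of level $\max(t,t')$.

An MDP is \emph{$\T$-safe} if every recurrent class of every positional strategy has $\mpay_{\theta,r}<0$ for all $(\theta,r)\in\T$. It is \emph{$t$-safe} if it is $\T$-safe for some cover of level $t$. For a chain $M$, put
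\[
R^+(M)=\inf\{t:M\text{ is $t$-safe}\}.
\]
Monotonicity of $\mpay$ gives $R\le R^+$.

\begin{lemma}\label{lem:cover}
If the tests of the envelope are normalised, then $R^+=R$ on almost every chain.
\end{lemma}
\begin{proof}
Fix a rational $t\ge t_0$, and let $K$ be the closure of the set of tests of level greater than $t$. If $R(M)\le t$, then $\iota(M)\le0$ on $K$. By Lemma~\ref{lem:tests}(d), we may assume that $\iota(M)<0$ on $K$ and that all entries of $M$ are at least some $\kappa>0$. We show that $M$ is $t$-safe.

By Lemma~\ref{lem:tests}(b), a test in $K$ with $\|\varphi\|>1/\kappa$ has $\theta=-1$. For some $c$, it is below the exponential test with $\theta=-1$, $r(c)=-\log(1+1/\kappa)$, and $r=+\infty$ elsewhere. These $|C|$ tests are negative on $M$.

The other tests of $K$ form a compact set. Take one, and slightly increase $\theta$ and each finite reward, replacing $-\infty$ by a very negative number. By Lemma~\ref{lem:tests}(a), this gives an exponential test that is still negative on $M$. All tests near the original one are below it. Compactness gives a finite cover.
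\end{proof}

\subsection{The Payoff}

An \emph{end component} of an MDP is a non-empty set of state--action pairs that is closed under taking successors and is strongly connected. End components of a $\T$-safe MDP are $\T$-safe.

A law $P$ on plays is \emph{consistent} with an MDP $H$ if it comes from some initial distribution and strategy. Equivalently,
\begin{equation}\label{eq:consistent}
P(hcs')=P(h)\,p(s,a)(c,s')
\end{equation}
for every history $h$ that ends with a state $s$ and an action $a$. A \emph{stationary law} is a shift-invariant consistent law. The pairs to which it gives positive probability form a disjoint union of end components. Let $\Omega(H)$ be the set of colour laws of the stationary laws of $H$. It is compact and convex.

Under a consistent law, the pairs seen infinitely often almost surely form an end component $E_\infty$~\cite{dA}. Moreover,
\begin{equation}\label{eq:limit}
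\text{almost surely, all limit measures of the play are stationary laws of }E_\infty .
\end{equation}
This follows by applying the strong law for bounded martingale differences to each of the countably many constraints~\eqref{eq:consistent}.

\begin{definition}
The payoff associated with the envelope is
\[
f(w)=\inf\{t:\text{some limit measure of $w$ lies in $\Omega(H)$ for a $t$-safe MDP }H\}.
\]
\end{definition}

This payoff is shift-invariant. It is bounded, because for large $t$ every MDP is $t$-safe, including the one that can produce every word.

It is also Borel. For a fixed $t$ and a fixed transition graph, the probabilities that make $H$ $t$-safe form a relatively open set, hence a countable union of compact sets. The union of the sets $\Omega(H)$ over a compact set of probabilities is compact. Finally, a word has a limit measure in a given compact set exactly when the distances from its empirical measures to that set have limit inferior $0$.

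By~\eqref{eq:limit}, under any consistent law we have almost surely
\begin{equation}\label{eq:upper}
E_\infty\text{ is $t$-safe}\ \Longrightarrow\ f\le t .
\end{equation}

\subsection{Interleaving Safe MDPs}

For weights $\chi\ge0$ and a function $h$ on states, write
\[
T_ah(s)=\sum_{c,s'}p(s,a)(c,s')\chi(c)h(s').
\]
The next lemma uses a standard argument for matrices whose rows are chosen independently; see~\cite{HM,BN}.

\begin{lemma}\label{lem:potential}
Let $E$ be an end component. Suppose that the weighted matrices of all recurrent classes of its positional strategies have spectral radius in $[\alpha,\beta)$.
\begin{enumerate}
\item[(a)] There is $h>0$ with $T_ah(s)\le\beta h(s)$ for all $(s,a)\in E$.
\item[(b)] There is $h\ge0$, $h\ne0$, with $T_ah(s)\ge\alpha h(s)$ for all $(s,a)\in E$. If $\chi>0$, we can take $h>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_\sigma$ be the weighted matrix of a positional strategy $\sigma$ on all states of $E$. Clearly $\rho(A_\sigma)\ge\alpha$. This radius is attained on a set $D$ of states that is strongly connected under $\sigma$. Change $\sigma$ outside $D$ so that $D$ is reachable from everywhere. Then $D$ lies in a recurrent class, so $\rho(A_\sigma)<\beta$.

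Add $\eta>0$ to every entry of every $A_\sigma$. Choose $\sigma$ with the largest Perron root $\rho_\eta$, and let $h$ be its Perron vector. No available row at $s$, applied to $h$, exceeds $\rho_\eta h(s)$, since switching to that row would increase the root. Small $\eta$ gives (a). Choosing the smallest root instead, normalising $h$, and letting $\eta\to0$ along a subsequence gives the first part of (b). That part does not use strong connectivity.

Now let $\chi>0$. Take a solution $h$ of (b) with maximal support, and suppose that its zero set $Z$ is not empty. An action that can leave $Z$ has $T_ah(s)>0$. If all the actions of some $s\in Z$ can leave $Z$, we may raise $h(s)$ slightly. Otherwise, the actions that stay in $Z$ form an MDP on $Z$. Take a non-zero solution $h'$ for that MDP, extended by $0$. Then $h+\eta h'$ is a solution for small $\eta$. Both cases contradict maximality.
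\end{proof}

The following lemma plays the part that submixing plays in~\cite{GK}.

\begin{lemma}\label{lem:interleave}
Let $E_1$ and $E_2$ be $\T$-safe end components. Let $E$ be an MDP whose states are pairs of states of $E_1$ and $E_2$. Suppose that each action of $E$ runs an action of some $E_i$ on coordinate $i$ and leaves the other coordinate unchanged. Then $E$ is $\T$-safe.
\end{lemma}
\begin{proof}
Take a test in $\T$. If $\theta>0$, Lemma~\ref{lem:potential}(a) gives $h_1,h_2>0$ with a common $\beta<1$. The product $h_1(q_1)h_2(q_2)$ satisfies the same inequalities in $E$. So every recurrent class of $E$ has radius at most $\beta$.

If $\theta<0$, the radii in $E_1$ and $E_2$ are at least some $\alpha>1$. This remains true for the positive weights $\chi+\eta$. The product of the positive vectors from Lemma~\ref{lem:potential}(b) shows that every recurrent class of $E$ has radius at least $\alpha$ for these weights. Let $\eta\to0$.
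\end{proof}

\subsection{Finite Memory for the Minimizer}

A chain \emph{unfolds} an MDP $E$ if there is a map $\pr$ from its states to those of $E$ under which the row of each state $q$ becomes a convex combination of the distributions $p(\pr(q),a)$ of $E$. Such a chain represents a randomised finite-memory strategy.

\begin{proposition}\label{prop:finite}
If $H$ is $\T$-safe and $\Omega(E)\cap\Omega(H)\ne\emptyset$, then some $\T$-safe chain unfolds $E$.
\end{proposition}
\begin{proof}
Let $P$ be a stationary law of $E$ with colour law $\nu\in\Omega(H)$. Condition $P$ on one end component of its support. The new colour law $\nu'$ is invariant and absolutely continuous with respect to $\nu$. By~\eqref{eq:limit}, $\nu'$-almost every word has all its limit measures in $\Omega(H)$. By the ergodic theorem $\nu'$ is their barycentre, so $\nu'\in\Omega(H)$. We may thus assume that $E$ is an end component and is the support of $P$. Let $d$ be its number of states.

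For a word $u$, let $\xi(u)$ be the sum of its weights over the tests of $\T$ with $\theta>0$. Apply Lemma~\ref{lem:potential} to the end components that support a stationary law of $H$ with colour law $\nu$. Part (a) gives constants $K_0$ and $\beta<1$ such that
\begin{equation}\label{eq:seek}
\E_\nu[\xi(c_{j+1}\cdots c_n)\mid c_1\cdots c_j]\le K_0\beta^{n-j}.
\end{equation}
For each test of $\T$ with $\theta<0$ and weights $\chi$, part (b) gives $\kappa>0$ and $\alpha>1$ such that
\begin{equation}\label{eq:averse}
W_n:=\E_\nu[\chi(c_1\cdots c_n)]\ge\kappa\alpha^n .
\end{equation}

\emph{Moves with large gain.}
Fix such a $\chi$, and consider the graph of the transitions of $E$ that have positive weight. Call a transition \emph{internal} if its ends lie in the same strongly connected component of this graph. A path of positive weight has fewer than $d$ transitions that are not internal.

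A \emph{move} consists of playing some strategy of $E$ from some state for a fixed positive number of steps. Let $u$ be the word it emits. Its \emph{cost} is $\E[\xi(u)]$, and its \emph{gain} is $\E[\chi(u);\text{ all its transitions are internal}]$. We claim that the ratio $\text{gain}/(1+\text{cost})$ is unbounded.

Suppose it is at most $K$. Under $P$, let $W_n^k$ be the contribution to $W_n$ of the paths with exactly $k$ transitions that are not internal. For $k\ge1$, let $Y_j^k$ be the part of $W_j^k$ in which the last of these is transition number $j$. Put $Y_0^0=1$, and $Y_j^0=0$ for $j>0$. For $j,k\ge1$ we have $Y_j^k\le\|\chi\|W_{j-1}^{k-1}$.

Fix $\ell\ge1$, and split each path counted in $W_n^k$ at this date $j$. If $n-j<\ell$, the weight of the rest is bounded in terms of $\ell$. Otherwise we apply the assumed bound to the move that $P$ plays after date $j$, and estimate the cost term by~\eqref{eq:seek}. For some constant $K_\ell$, this gives
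\[
W_n^k\le K_\ell\sum_{j\le n}Y_j^k+KK_0\sum_{j\le n-\ell}\beta^{n-j}W_j .
\]
Put $Z_L^k=\sum_{n\le L}\alpha^{-n}W_n^k$, $Z_L^{-1}=0$, and $Z_L=\sum_{k=0}^{d-1}Z_L^k$. Summing the inequality gives
\[
Z_L^k\le\frac{K_\ell}{1-1/\alpha}\big(1+\|\chi\|Z_L^{k-1}\big)+\frac{KK_0\beta^\ell}{1-\beta}Z_L .
\]
By~\eqref{eq:averse}, $Z_L\to\infty$. Since $\ell$ is arbitrary, induction on $k$ shows that $Z_L^k/Z_L\to0$ for every $k$. But these $d$ ratios sum to $1$. This proves the claim.

\emph{The chain.}
Fix $\eta>0$ with $\eta(|\T|+1+\max_c\xi(c))<1/2$. For each test with $\theta<0$, choose a \emph{special} move with a very large ratio. Play a sequence of moves, choosing the next one in state $s$ as follows.
\begin{itemize}
\item With probability $\eta$, play one uniformly random action.
\item Play each special move that starts in $s$ with probability $\eta/(1+\text{its cost})$.
\item Otherwise follow $P(\,\cdot\mid s_0=s)$ for a fixed number of steps, chosen by~\eqref{eq:seek} so that the cost is at most $1/2$.
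\end{itemize}
For a test of $\T$, let $B(s,s')$ be the expected weight of one such round from $s$, on the event that it ends in $s'$. If $\theta>0$, the row sums of $B$ are less than $1$, so $\rho(B)<1$.

If $\theta<0$, let $s$ be the start of the special move for this test. From the end of any path that contributes to its gain, one can return to $s$ by fewer than $d$ one-step moves of positive weight. Hence
\[
\sum_{j=1}^{d}B^j(s,s)\ge\kappa_0\,\frac{\text{gain}}{1+\text{cost}},
\]
where $\kappa_0>0$ does not depend on the special moves. We choose the special move so that the right side exceeds $d$. Then $\rho(B)>1$.

This strategy defines a chain that unfolds $E$. Its states are those of $E$, used between rounds, together with the reachable stages of unfinished moves. The one-step moves make it irreducible. Let $A$ be its weighted matrix, and let $B(x)$ be defined like $B$ with the weights $x\chi$, where $x>0$. Every cycle passes through a state $s$ of $E$, and for these states
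\[
\sum_n(xA)^n(s,s)=\sum_kB(x)^k(s,s).
\]
So $\rho(xA)<1$ if and only if $\rho(B(x))<1$. Taking $x=1$ gives $\rho(A)<1$ when $\theta>0$. Taking $x$ slightly below $1$ gives $\rho(A)>1$ when $\theta<0$. The chain is therefore $\T$-safe.
\end{proof}

Every limit measure of the colour sequence is the image of a limit measure of the play. So~\eqref{eq:limit} and Proposition~\ref{prop:finite} show that, under any consistent law, almost surely
\begin{equation}\label{eq:lower}
f\ge\inf\{t:\text{some $t$-safe chain unfolds }E_\infty\}.
\end{equation}

\begin{corollary}\label{cor:value}
In every chain $M$ we have $f=R^+(M)$ almost surely.
\end{corollary}
\begin{proof}
A chain that unfolds $M$ has the same stationary colour law as $M$. By~\eqref{eq:mp}, it is $t$-safe exactly when $M$ is. Apply~\eqref{eq:upper} and~\eqref{eq:lower}.
\end{proof}

\subsection{Merging Certificates}

An \emph{unfolding} of an arena $G$ is an MDP $H$ with a map $\pr$ from its states to those of $G$, subject to two conditions.
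\begin{itemize}
\item If $\pr(q)\in S_1$, then $q$ has the same actions as $\pr(q)$, and their distributions project to those of $G$.
\item If $\pr(q)\in S_2$, then $q$ has one action, whose distribution projects to a convex combination of those available in $\pr(q)$.
\end{itemize}

\begin{definition}
A \emph{certificate} is an unfolding $H$ with a real function $u$ on its states, such that no action increases $u$ in expectation, and every end component $E$ of $H$ is $t$-safe for some $t\le u(E)$.
\end{definition}

The first condition makes $u$ constant on end components, so $u(E)$ is well defined. Let $v_G(s)$ be the infimum of $u(q)$ over all certificates and all $q$ with $\pr(q)=s$. Such certificates exist: let Player~2 mix uniformly in $G$, and take a large constant $u$.

\begin{lemma}\label{lem:sound}
For every state, $\val(s)\le v_G(s)$.
\end{lemma}
\begin{proof}
Given a certificate and $q$ over $s$, Player~2 privately keeps a state of $H$, starting from $q$. In his own states he plays the prescribed convex combination. After each step he draws the new state of $H$ from its conditional law, given the action of $H$, the colour and the new state of $G$. Whatever Player~1 does, the resulting process is consistent with $H$. Along it, $u$ is a bounded supermartingale with limit $u(E_\infty)$. By~\eqref{eq:upper} this limit is at least $f$. So the expected payoff is at most $u(q)$.
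\end{proof}

\begin{proposition}\label{prop:half}
In every arena $G$, some positional strategy of Player~1 guarantees $v_G$. Hence $f$ is half-positional.
\end{proposition}
\begin{proof}
We use induction on the number of actions of Player~1.

Suppose he has no choices, and write $v=v_G$. For every action $a$ of a state $s$,
\[
v(s)\le\sum_{c,s'}p(s,a)(c,s')v(s').
\]
To see this, take the disjoint union of nearly optimal certificates for the states $s'$, and add a new state over $s$ that plays $a$. It follows that $v$ is a submartingale along the play, and that $v$ is constant on end components of $G$. A $t$-safe chain that unfolds an end component $E$ is a certificate with $u\equiv t$, so $v(E)\le t$. By~\eqref{eq:lower}, $f\ge v(E_\infty)$ almost surely. Thus the expected payoff from $s$ is at least $v(s)$ against every strategy of Player~2.

Now suppose Player~1 has several actions in a state $\tilde s$. Partition them into two non-empty sets, and let $G_1$ and $G_2$ be the corresponding restrictions of $G$. Write $v_i=v_{G_i}$, and assume $v_1(\tilde s)\ge v_2(\tilde s)$. By induction, a positional strategy guarantees $v_1$ in $G_1$, and hence in $G$. It remains to prove $v_G\le v_1$.

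Take certificates $(H_i,u_i)$ for $G_i$. The states of their \emph{merge} $H$ are the pairs $(q_1,q_2)$ with at least one coordinate over $\tilde s$. If a coordinate is not over $\tilde s$, it determines the projection and it is the one that moves. If both are over $\tilde s$, an action of $G_i$ moves coordinate $i$. This is an unfolding of $G$. Put
\[
u(q_1,q_2)=u_1(q_1)+u_2(q_2)-v_2(\tilde s).
\]
No action increases $u$ in expectation. When coordinate $1$ can move, $q_2$ is over $\tilde s$, so $u\ge u_1(q_1)$. When coordinate $2$ can move, $u_1(q_1)\ge v_1(\tilde s)\ge v_2(\tilde s)$, so $u\ge u_2(q_2)$.

Let $E$ be an end component of $H$, and let $E_i$ be the set of pairs of $H_i$ that it uses. Since $E$ is closed and strongly connected, each non-empty $E_i$ is an end component of $H_i$. It is $t^{(i)}$-safe for some $t^{(i)}\le u_i(E_i)\le u(E)$. If one of the two is empty, $E$ is a copy of the other. Otherwise, taking minima of tests, both are $\T$-safe for a common cover $\T$ of level $\max(t^{(1)},t^{(2)})$. By Lemma~\ref{lem:interleave}, $E$ is $\T$-safe too. So $(H,u)$ is a certificate.

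Given $s$ and $\epsilon>0$, choose the certificates, a state $q_1$ over $s$ and a state $q_2$ over $\tilde s$ so that $u_1(q_1)\le v_1(s)+\epsilon$ and $u_2(q_2)\le v_2(\tilde s)+\epsilon$. Then $v_G(s)\le u(q_1,q_2)\le v_1(s)+2\epsilon$. This completes the induction. The strategy is optimal by Lemma~\ref{lem:sound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Discard the tests with $\varphi=0$ and normalise the others. This does not change $R$. The associated payoff is shift-invariant, and it is half-positional by Proposition~\ref{prop:half}. Its expectation is $R$ in almost every chain, by Corollary~\ref{cor:value} and Lemma~\ref{lem:cover}.\qed

\medskip
Normalisation was used only in Lemma~\ref{lem:cover}, and this gives the first part of Proposition~\ref{prop:new}. The function $R=\max_j\mpay_{\theta_j,r_j}$ is the envelope of the tests $(\theta_j,r_j-t)$ with levels $t$, where $t$ ranges from the least reward $t_0$ to the greatest. Let $t>R(M)$ be rational, and replace each $\theta_j=0$ by a small enough positive number. The tests $(\theta_j,r_j-t)$ then form a cover of level $t$ for which $M$ is safe. Hence $R^+=R$ on every chain.

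\end{document}
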